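\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\mub}{\mathrm{MUB}}
\newcommand{\opt}{\mathrm{OPT}}

\title{Hierarchical Clustering: a Short Proof of the\\ 0.585 Revenue Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hierarchical clustering arranges $n$ data points as the leaves of a rooted tree. Given similarities $w_{ij}\ge 0$, the revenue problem of Moseley and Wang (NIPS 2017) asks for a tree $T$ maximizing $\sum_{i<j} w_{ij}(n-|T_{ij}|)$, where $|T_{ij}|$ is the size of the smallest cluster containing $i$ and $j$. Alon, Azar and Vainstein (COLT 2020) showed, by analyzing two random processes, that a single bisection can always collect half of the optimal revenue. They deduced that a $p$-approximation for \textsc{Max-Uncut Bisection} gives a ratio of $\frac23p$, up to a lower order term, and hence a $0.585$ approximation.

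We give a simpler proof of these results. Our proof of the bisection theorem uses no probability. It consists of one induction and the pigeonhole principle, and rests on a single observation: if $A$ and $B$ are disjoint and $S\subseteq A$, then every edge between $A$ and $B$ is cut by exactly one of the sets $S$ and $S\cup B$.
\end{abstract}

\section{Introduction}

A Hierarchical Clustering (HC) tree describes a data set at all scales at once. Its leaves are the data points, and each node stands for the cluster of points below it. Such trees are a standard tool in phylogenetics and in data analysis generally.

Dasgupta \cite{Das} made the choice of a tree into an optimization problem, and Moseley and Wang \cite{MW} introduced its maximization form. The input is a set $V$ of $n$ points with a weight $w_{ij}\ge0$ on each pair. For an HC tree $T$, let $T_{ij}$ be the smallest cluster containing both $i$ and $j$. The \emph{revenue} of $T$ is
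\[
R(T)=\sum_{\{i,j\}\subseteq V} w_{ij}\,(n-|T_{ij}|),
\]
and $\opt$ denotes its maximum over all trees.

Random splitting and average-linkage both achieve $\frac13\opt$ \cite{MW}. Charikar et al.\ \cite{CCN} raised the ratio to $0.3364$. Ahmadian et al.\ \cite{ACE} reached $0.4246$ by choosing the first cut with an algorithm for \textsc{Max-Uncut Bisection} ($\mub$). Alon, Azar and Vainstein \cite{AAV} then proved that this approach gives $0.585$. Their result is the subject of this note.

\medskip
\noindent\textbf{Our contributions.} We reprove the two theorems of \cite{AAV}.
\begin{itemize}
\item Every instance has a bisection of revenue at least $\frac12\opt$, and the constant is tight (Theorem~\ref{thm:bisection}). This is the substantial part of \cite{AAV}, and the part we simplify. The new proof is also a deterministic algorithm for extracting the bisection from a given tree.
\item Cutting with a $p$-approximation for $\mub$ and then splitting at random gives the ratio $\frac23p(1-\frac1n)$, and hence a $0.585$ approximation (Theorem~\ref{thm:approx}).
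\end{itemize}

\begin{remark}
In \cite{AAV} the ratio is written as $\frac23p$, since the gain of an edge in a random tree on $m$ points is rounded there from $\frac{m-2}3$ to $\frac m3$. The factor $1-\frac1n$ is not a loss in our analysis. Section~\ref{sec:approx} shows that the algorithm really incurs it.
\end{remark}

\noindent\textbf{Techniques.} The proof in \cite{AAV} draws the optimal tree in the plane at random. It computes the expected position of a leaf, derives the expected distance between two leaves, and fixes a drawing in which the weighted sum of distances is small. It then picks a random interval of $n/2$ leaves and bounds the expected revenue of each edge, in two cases according to the edge's length.

We need none of these distributions, positions or distances, because we work with cuts throughout. We build a chain of nested sets whose cuts have small total weight. At a node with child clusters $A$ and $B$ there are two ways to join the children's chains, and wherever one has a set $S\subseteq A$, the other has $S\cup B$. Together these two sets cut each edge between $A$ and $B$ exactly once, so keeping the lighter chain gives the factor $\frac12$. The bisection is the difference of two sets of the final chain.

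The outline of ordering the points and taking $n/2$ consecutive ones is due to \cite{AAV}. Indeed, a chain is the list of prefixes of an ordering, and by a standard double count its weight is the weighted sum of distances. Lemma~\ref{lem:chain} is thus the inequality of \cite[Lemma~3.3]{AAV} in other terms, and what we contribute is the direct argument. The short deduction in Section~\ref{sec:approx} follows \cite{ACE,AAV}. The only result we use without proof is the $0.8776$ approximation for $\mub$, which is a black box in \cite{AAV} as well.

\medskip
\noindent\textbf{Related work.} Dasgupta's original objective is to minimize $\sum w_{ij}|T_{ij}|$. It has the same optimal trees as the revenue, and can be approximated within $O(\sqrt{\log n})$ \cite{CC,CKMM}. For the variant with dissimilarities \cite{CKMM}, Naumov et al.\ \cite{NYA} gave a $0.74$ approximation.

For the revenue, Vainstein et al.\ \cite{VCC} gave approximation schemes for instances in which not all weights are small, and applied the theorem of \cite{AAV} to a mixed objective. For general weights we know of no ratio better than $0.585$ (see \cite{SD} for a recent summary), and of no other proof of that ratio.

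Gluing recursively computed orderings is a classical approach to Minimum Linear Arrangement. The freedom to glue two parts in either order was studied by Bar-Yehuda et al.\ \cite{BEFN}, who optimize over all such choices in a balanced tree. Here a greedy choice at each node is enough.

\section{Notation and Preliminaries}

As in \cite{AAV}, we take $n$ to be even. Pairs of points are called edges, and $W$ is their total weight. We may restrict attention to binary trees, since refining a tree to a binary one enlarges no $T_{ij}$.

\begin{definition}
For disjoint sets $A,B\subseteq V$, let $w(A,B)$ be the total weight of the edges between them. For $S\subseteq U\subseteq V$, let $\delta_U(S)=w(S,U\setminus S)$.
\end{definition}

\begin{definition}
The cost of a tree $T$ with leaf set $U\subseteq V$ is $C(T)=\sum_{\{i,j\}\subseteq U}w_{ij}|T_{ij}|$.
\end{definition}

Thus $R(T)=nW-C(T)$ when $U=V$. If the root of $T$ has two subtrees $T_A$ and $T_B$, with leaf sets $A$ and $B$, then
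\begin{equation}\label{eq:cost}
C(T)=C(T_A)+C(T_B)+(|A|+|B|)\,w(A,B).
\end{equation}

\begin{definition}
For $S\subseteq V$ with $|S|=n/2$, the bisection $X_S$ is the tree of depth $2$ whose two middle nodes have the leaf sets $S$ and $V\setminus S$.
\end{definition}

In $X_S$ an uncut edge gains $n/2$ times its weight and a cut edge gains nothing, so
\begin{equation}\label{eq:bisection}
R(X_S)=\frac n2\,\bigl(W-\delta_V(S)\bigr).
\end{equation}

\section{Construction of a High Revenue Bisection}

\begin{theorem}\label{thm:bisection}
Every revenue instance has a bisection $X$ with
\[
R(X)\ge\frac12\,\opt .
\]
The constant $\frac12$ cannot be improved, even for large $n$.
\end{theorem}

\noindent The proof needs one notion and one lemma.

\begin{definition}
A chain on a set $U$ of $m$ points is a sequence $U_0\subset U_1\subset\dots\subset U_{m-1}$ of subsets of $U$ with $|U_s|=s$. Its weight is $\sum_s\delta_U(U_s)$.
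\end{definition}

\begin{lemma}\label{lem:chain}
If $T$ is a binary tree with leaf set $U$, then some chain on $U$ has weight at most $C(T)/2$.
\end{lemma}

\begin{proof}
If $|U|=1$, both quantities are $0$. Otherwise, let the root split $U$ into sets $A$ and $B$ of sizes $a$ and $b$, and take the chains $(A_s)$ and $(B_s)$ given by induction for $T_A$ and $T_B$. They yield two chains on $U$:
\begin{gather*}
A_0,\ \dots,\ A_{a-1},\quad B_0\cup A,\ \dots,\ B_{b-1}\cup A,\\
B_0,\ \dots,\ B_{b-1},\quad A_0\cup B,\ \dots,\ A_{a-1}\cup B.
\end{gather*}
The sets $A_s$ and $A_s\cup B$ cut the same edges inside $A$ and none inside $B$, and every edge between $A$ and $B$ is cut by exactly one of them. Hence
\[
\delta_U(A_s)+\delta_U(A_s\cup B)=2\,\delta_A(A_s)+w(A,B),
\]
and likewise with $A$ and $B$ exchanged. The weights of the two chains therefore add up to
\[
2\sum_{s<a}\delta_A(A_s)+2\sum_{s<b}\delta_B(B_s)+(a+b)\,w(A,B),
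\]
which is at most $C(T)$ by induction and \eqref{eq:cost}. Take the lighter chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bisection}]
Let $T$ be an optimal binary tree, and let $V_0,\dots,V_{n-1}$ be the chain from Lemma~\ref{lem:chain}. Its sets form $n/2$ pairs $(V_s,V_{s+n/2})$ with $0\le s<n/2$, so some pair satisfies
\[
\delta_V(V_s)+\delta_V(V_{s+n/2})\le C(T)/n .
\]
The set $S=V_{s+n/2}\setminus V_s$ has $n/2$ points, and every edge it cuts is cut by $V_s$ or by $V_{s+n/2}$. So $\delta_V(S)\le C(T)/n$, and \eqref{eq:bisection} gives
\[
R(X_S)\ge\frac{nW-C(T)}2=\frac12\,\opt .
\]

For tightness we use the example of \cite{AAV}, a perfect matching with unit weights on $n\ge4$ points. Making matched points siblings gives each matching edge the largest possible gain, so $\opt=\frac n2(n-2)$. A bisection gains at most $n^2/4=(\frac12+o(1))\opt$. If $n/2$ is odd it must cut a matching edge, and then it gains at most $\frac n2(\frac n2-1)$, which is exactly $\frac12\opt$.
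\end{proof}

\begin{remark}
Applied to any binary tree $T$, the proof finds a bisection of revenue at least $R(T)/2$ in deterministic polynomial time: keep the lighter chain at each node, then test the $n/2$ pairs. In \cite{AAV} this is obtained by a further appeal to the method of conditional expectations.
\end{remark}

\section{The 0.585 Approximation for the Revenue Problem}\label{sec:approx}

The $\mub$ problem asks for a set $S$ of $n/2$ points maximizing the uncut weight $W-\delta_V(S)$. A $p$-approximation for it is a polynomial time algorithm whose output has expected uncut weight at least $p$ times the maximum. Such an algorithm exists for $p=0.8776$ \cite{ABG,WDX}.

Algorithm $\alg$ of \cite{AAV} makes its first cut with a $p$-approximation for $\mub$. It then splits every cluster of two or more points into two nonempty parts uniformly at random, until only singletons remain.

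\begin{theorem}\label{thm:approx}
The expected revenue of $\alg$ is at least $\frac23p\,(1-\frac1n)\,\opt$. Consequently, the revenue problem has a polynomial time $0.585$ approximation.
\end{theorem}

\begin{proof}
Let $T$ be the output. Condition on the first cut, and let $\{i,j\}$ be an edge it leaves uncut. The $n/2$ points on the opposite side lie outside $T_{ij}$. A third point $k$ on the same side lies outside $T_{ij}$ exactly when it is the first of $i,j,k$ to be split from the other two, and by symmetry this has probability $\frac13$. Hence the expectation of $n-|T_{ij}|$ is
\begin{equation}\label{eq:gain}
\frac n2+\frac13\Bigl(\frac n2-2\Bigr)=\frac23(n-1).
\end{equation}
By Theorem~\ref{thm:bisection} and \eqref{eq:bisection}, some bisection has uncut weight at least $\opt/n$. The first cut therefore has expected uncut weight at least $p\cdot\opt/n$, and
\[
\mathbb{E}[R(T)]\ge\frac23(n-1)\cdot\frac{p\cdot\opt}{n}.
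\]

For $p=0.8776$ and $n\ge8776$ the ratio is at least $\frac23\cdot0.8775=0.585$. Smaller instances have a bounded number of points and are solved exactly by trying all binary trees.
\end{proof}

\begin{remark}
The factor $1-\frac1n$ cannot be dropped from the guarantee for $\alg$. On the matching with $n/2$ odd, an exact $\mub$ solver ($p=1$) leaves weight $\frac n2-1=\opt/n$ uncut. By \eqref{eq:gain}, the expected revenue is then exactly $\frac23(1-\frac1n)\opt$.
\end{remark}

\begin{remark}
If $n$ is odd, add a point whose edges all have weight $0$, run $\alg$ on the $N=n+1$ points, and delete the new point. Adding it does not decrease $\opt$, and deleting it lowers \eqref{eq:gain} by at most $1$. The ratio is thus at least $\frac23p(1-\frac5{2N})$. For $p=0.8776$ this again exceeds $0.585$ once $n$ is larger than an absolute constant.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACE}
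S.~Ahmadian, V.~Chatziafratis, A.~Epasto, E.~Lee, M.~Mahdian, K.~Makarychev and G.~Yaroslavtsev.
Bisect and conquer: hierarchical clustering via Max-Uncut Bisection.
arXiv:1912.06983, 2019.

\bibitem{AAV}
N.~Alon, Y.~Azar and D.~Vainstein.
Hierarchical clustering: a 0.585 revenue approximation.
In \emph{COLT}, PMLR 125:153--162, 2020. Statement numbers refer to arXiv:2006.01933.

\bibitem{ABG}
P.~Austrin, S.~Benabbas and K.~Georgiou.
Better balance by being biased: a 0.8776-approximation for Max Bisection.
In \emph{SODA}, 2013. arXiv:1205.0458.

\bibitem{BEFN}
R.~Bar-Yehuda, G.~Even, J.~Feldman and J.~Naor.
Computing an optimal orientation of a balanced decomposition tree for linear arrangement problems.
\emph{Journal of Graph Algorithms and Applications}, 5(4):1--27, 2001.

\bibitem{CC}
M.~Charikar and V.~Chatziafratis.
Approximate hierarchical clustering via sparsest cut and spreading metrics.
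In \emph{SODA}, 2017.

\bibitem{CCN}
M.~Charikar, V.~Chatziafratis and R.~Niazadeh.
Hierarchical clustering better than average-linkage.
In \emph{SODA}, 2019. arXiv:1808.02227.

\bibitem{CKMM}
V.~Cohen-Addad, V.~Kanade, F.~Mallmann-Trenn and C.~Mathieu.
Hierarchical clustering: objective functions and algorithms.
\emph{Journal of the ACM}, 66(4), 2019.

\bibitem{Das}
S.~Dasgupta.
A cost function for similarity-based hierarchical clustering.
In \emph{STOC}, 2016. arXiv:1510.05043.

\bibitem{MW}
B.~Moseley and J.~R.~Wang.
Approximation bounds for hierarchical clustering: average linkage, bisecting $k$-means, and local search.
In \emph{NIPS}, 2017.

\bibitem{NYA}
S.~Naumov, G.~Yaroslavtsev and D.~Avdiukhin.
Objective-based hierarchical clustering of deep embedding vectors.
In \emph{AAAI}, 2021. arXiv:2012.08466.

\bibitem{SD}
M.~Szyfelbein and D.~Dereniowski.
Hierarchical $\mathcal{F}$-clustering: approximation and hardness of clustering into trees and bounded diameter graphs.
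arXiv:2607.13217, 2026.

\bibitem{VCC}
D.~Vainstein, V.~Chatziafratis, G.~Citovsky, A.~Rajagopalan, M.~Mahdian and Y.~Azar.
Hierarchical clustering via sketches and hierarchical correlation clustering.
In \emph{AISTATS}, 2021. arXiv:2101.10639.

\bibitem{WDX}
C.~Wu, D.~Du and D.~Xu.
An improved semidefinite programming hierarchies rounding approximation algorithm for maximum graph bisection problems.
\emph{Journal of Combinatorial Optimization}, 29(1):53--66, 2015.

\end{thebibliography}

\end{document}
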